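\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\Pb{\mathbb{P}}
\def\cF{\mathcal{F}}

\title{Random hyperplanes and Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Shen and Xie showed that, for every $C>1$, the lower bound of Erd\H{o}s on
$R(\ell,C\ell)$ can be improved by an exponential factor. We give a short proof
of this theorem which uses only a dimension count, Chebyshev's inequality and
convexity. The coloring is Brada\v{c}'s finite field construction, which was
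known to give such an improvement for $C$ close to $1$ and for large $C$. A sharp
count of its blue cliques shows that it works for every $C>1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \textit{Ramsey number} $R(\ell,k)$ is the least $n$ for which every red/blue
coloring of the edges of $K_n$ has a red $K_\ell$ or a blue $K_k$. This paper
concerns the range in which $\ell$ is large and $k=C\ell$ for a constant $C>1$.
(We round $C\ell$ down, and $\log$ is the natural logarithm.) In this range the
upper bound $\binom{\ell+k-2}{\ell-1}$ of Erd\H{o}s and Szekeres \cite{ES35} was
improved exponentially by Campos, Griffiths, Morris and Sahasrabudhe
\cite{CGMS}. Morris \cite{Mor26} surveys this and other recent progress.

The classical lower bound is due to Erd\H{o}s \cite{Erd47}. Make each edge red
with probability $p$, independently, and blue otherwise. To exponential order,
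the first moment method rules out red $\ell$-cliques up to $n=p^{-\ell/2}$, and
blue $C\ell$-cliques up to $n=(1-p)^{-C\ell/2}$. The two constraints balance when
$p=(1-p)^C$, and the resulting base of the exponential was not improved until the
following theorem of Ma, Shen and Xie \cite{MSX25}.

\begin{theorem}\label{thm:main}
Let $C>1$, and let $p_C\in(0,1/2)$ be the unique solution of
$C=\frac{\log p_C}{\log(1-p_C)}$. There is $\eps=\eps(C)>0$ such that every
sufficiently large $\ell$ satisfies
\[R(\ell,C\ell)\geq (p_C^{-1/2}+\eps)^\ell.\]
\end{theorem}

The original proof uses random points on a high-dimensional sphere. Hunter,
Milojevi\'c and Sudakov \cite{HMS25} found a much shorter proof using Gaussian
vectors, and Lin and Niu \cite{LN26} refined their estimates. (An unpublished
manuscript of Sahasrabudhe \cite{Sah}, which we have not seen, also revisits the
bound.) In \cite{MSX25,HMS25,LN26} the gain comes from weak correlations between
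edges, so the clique probabilities must be estimated beyond their main terms in
both colors.

The work closest to ours is that of Brada\v{c} \cite{Bra26}, who introduced a
construction over finite fields in order to study $R(s,k)$ for fixed $s$. He also
used it to prove that $R(\ell,C\ell)\geq 2^{(1-1/(2C))\ell}$, and that
$R(\ell,C\ell)\geq C^{(1-\delta)\ell}$ when $C$ is large in terms of $\delta>0$
\cite[Theorems 1.4 and 1.3]{Bra26}. These results imply Theorem~\ref{thm:main}
for $C$ near $1$ and for large $C$, but they leave a gap. For instance, the first
bound is weaker than that of Erd\H{o}s at $C=5$.

We show that the same construction proves Theorem~\ref{thm:main} for every $C>1$,
which to our knowledge is new. For a prime power $q$, put
\[C_q=\frac{\log(1/q)}{\log(1-1/q)}\qquad\text{and}\qquad
\beta_q(C)=q^{1-C_q/(2C)}.\]

\begin{theorem}\label{thm:field}
For every $C>1$ and every prime power $q$, we have
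$\liminf_{\ell\to\infty}R(\ell,C\ell)^{1/\ell}\geq\beta_q(C)$.
\end{theorem}

The case $q=2$ is the first of Brada\v{c}'s bounds, up to a subexponential
factor. At $C=C_q$ we have $p_C=1/q$ and $\beta_q(C)=q^{1/2}$, so
Theorem~\ref{thm:field} exactly ties with Erd\H{o}s there. As $C$ increases it
pulls ahead, and it stays ahead until a larger field can take over. For example,
$\beta_3(5)\approx2.23$, whereas $p_5^{-1/2}\approx2.02$. The quantitative forms
of Theorem~\ref{thm:main} given in \cite{HMS25} follow as well, as we explain in
Section~\ref{sec:concluding}.

\subsection{The random hyperplane coloring}

Let $q$ be a prime power, let $d\geq1$ and write $N=q^d$. Let $\cF$ be the set of
affine functions $f(x)=a_1x_1+\dots+a_dx_d+b$ from $\bF_q^d$ to $\bF_q$,
including the constant ones. This is a vector space of dimension $d+1$.

\begin{definition}\label{def:coloring}
Choose $(f_1,x_1),\dots,(f_n,x_n)$ independently and uniformly from the pairs
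$(f,x)\in\cF\times\bF_q^d$ with $f(x)\neq0$. The coloring $\chi(n,d,q)$ of $K_n$
makes the edge $ij$, where $i<j$, red if $f_i(x_j)=0$ and blue otherwise.
\end{definition}

This is an affine version of the construction in \cite{Bra26}, and the argument
excluding red cliques is also taken from there. That construction builds on the
polarity graphs of Alon and Krivelevich \cite{AK97} and on the random sampling
method of Mubayi and Verstra\"ete \cite{MV24}. We use affine functions because
their values at distinct points are pairwise independent.

\subsection{Applying the coloring to Ramsey lower bounds}

Let $P_{{\rm blue},k}$ be the probability that $k$ given vertices form a blue
clique in $\chi(n,d,q)$. Everything we need about the coloring is contained in
the next statement.

\begin{proposition}\label{prop:cliques}
The coloring $\chi(n,d,q)$ never contains a red $K_{d+2}$. Moreover, if
$0<\lambda<\log\frac{q}{q-1}$, then there is $K=K(q,\lambda)$ such that, for all
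$d,k\geq1$,
\begin{equation}\label{eq:blue}
P_{{\rm blue},k}\leq\Big(\frac KN\Big)^k\exp\Big(\frac{(\log N)^2}{2\lambda}\Big).
\end{equation}
\end{proposition}

Here is the intuition for \eqref{eq:blue}. In a blue clique, the $j$-th point
must avoid the zero sets of the first $j$ functions. Typically each new function
shrinks the set of available points by a factor of about $e^{-\lambda}$. The
numbers of choices for the points are then
$Ne^{-\lambda},Ne^{-2\lambda},\dots$, and the product of the terms which exceed
$1$ is about $\exp((\log N)^2/(2\lambda))$. A function may fail to shrink the
available set $Y$, but this has probability $O(1/|Y|)$, which cancels the $|Y|$
choices for the next point.

This distinction between shrinking steps and rare steps goes back to Alon and
R\"odl \cite{AR05}, and it is used in \cite{Bra26}. Our contribution is to carry
it out with the sharp constant in the exponent for each fixed $q$, and to observe
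that the resulting bounds cover all values of $C$. The latter is the content of
the following lemma.

\begin{lemma}\label{lemma:field}
For every $C>1$ there is a prime power $q$ with $\beta_q(C)>p_C^{-1/2}$.
\end{lemma}

\begin{proof}
For a prime power $q$ and $0<p\leq1/q$, define
\[s=\log_q\frac1{pq},\qquad \rho=\frac{\log(1-p)}{\log(1-1/q)},\qquad
g_q(p)=\rho+s^2.\]
If $p=p_C$, then $p=q^{-(1+s)}$ and $C_q/C=\rho/(1+s)$, so that
\begin{equation}\label{eq:gain}
p_C\,\beta_q(C)^2=q^{1-s-\rho/(1+s)}=q^{(1-g_q(p_C))/(1+s)}.
\end{equation}
It therefore suffices to find $q$ with $p_C\leq1/q$ and $g_q(p_C)<1$.

Both $\rho$ and $s$ are nonnegative convex functions of $p$. Hence $g_q$ is
convex, and clearly $g_q(1/q)=1$. We evaluate $g_q$ at one more point.
\begin{itemize}
\item If $q=2$ and $p=1/3$, then $\rho=s=\log_2(3/2)<3/5$, as $3^5<2^8$. Thus
$g_2(1/3)<24/25$.
\item If $q\geq3$ and $p=1/(2q)$, then $\rho\leq1/2$, as $(1-p)^2\geq1-1/q$, and
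$s\leq\log_32<2/3$. Thus $g_q(1/(2q))<17/18$.
\end{itemize}
By convexity, $g_2<1$ on $[\frac13,\frac12)$, and $g_q<1$ on
$[\frac1{2q},\frac1q)$ for $q\geq3$. The intervals obtained from $q=2$, $q=3$ and
$q=4,8,16,\dots$ cover $(0,1/2)$, so one of them contains $p_C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:field} and~\ref{thm:main} assuming
Proposition~\ref{prop:cliques}]
Fix $C$, $q$ and $0<\lambda<\log\frac q{q-1}$. Let $d=\ell-2$,
$k=\lfloor C\ell\rfloor$ and
\[n=\Big\lfloor N\exp\Big(-\frac{(\log N)^2}{2\lambda k}\Big)\Big\rfloor.\]
The coloring $\chi(n,d,q)$ has no red $K_\ell$. By \eqref{eq:blue}, its expected
number of blue copies of $K_k$ is at most
$\frac{n^k}{k!}P_{{\rm blue},k}\leq K^k/k!$, which is less than $1$ for large
$\ell$. Hence $R(\ell,k)\geq n+1$. Since $\log N=(\ell-2)\log q$, we get
\[\liminf_{\ell\to\infty}\frac{\log R(\ell,C\ell)}{\ell}\geq
\log q-\frac{(\log q)^2}{2\lambda C}.\]
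As $\lambda$ increases to $\log\frac q{q-1}=\frac{\log q}{C_q}$, the right-hand
side tends to $\log\beta_q(C)$. This proves Theorem~\ref{thm:field}. For
Theorem~\ref{thm:main}, take $q$ from Lemma~\ref{lemma:field} and any
$0<\eps<\beta_q(C)-p_C^{-1/2}$.
\end{proof}

\noindent\textbf{Organization.} Section~\ref{sec:prelims} records a standard
second moment estimate, and Section~\ref{sec:cliques} uses it to prove
Proposition~\ref{prop:cliques}. Section~\ref{sec:concluding}, which is not needed
for the proof, discusses the size of $\eps$.

\section{Preliminaries}\label{sec:prelims}

For $Y\subseteq\bF_q^d$ and $f\in\cF$, write $Y_f=\{y\in Y:f(y)\neq0\}$. The
following well-known fact plays the role that the expander mixing lemma has in
\cite{AR05,Bra26}.

\begin{lemma}\label{lemma:chebyshev}
Let $Y\subseteq\bF_q^d$ be nonempty, let $\eta>0$ and let $f\in\cF$ be uniformly
random. Then
\[\Pb\big[|Y_f|>(1-1/q+\eta)|Y|\big]\leq\frac1{\eta^2|Y|}.\]
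\end{lemma}

\begin{proof}
An affine function can take any two prescribed values at distinct points $y,z$.
So the linear map $f\mapsto(f(y),f(z))$ is onto $\bF_q^2$, and its value is
uniformly distributed. It follows that $|Y_f|$ is a sum of $|Y|$ pairwise
independent indicators, each with mean $1-1/q$. Its variance is at most $|Y|$,
and Chebyshev's inequality gives the result.
\end{proof}

\section{Monochromatic cliques}\label{sec:cliques}

Fix $q$ and $\lambda$ as in Proposition~\ref{prop:cliques}, and put
$\eta=e^{-\lambda}-(1-1/q)>0$. We give each nonempty set $Y\subseteq\bF_q^d$ the
weight
\[w(Y)=\exp\Big(\frac{(\log|Y|)^2}{2\lambda}\Big),\]
and we set $w(\emptyset)=1$. The weight is at least $1$ and is monotone under
inclusion. It is chosen so that its decrease at a shrinking step pays for the
choice of the next point.

\begin{lemma}\label{lemma:step}
If $Y\subseteq\bF_q^d$ and $f\in\cF$ is uniformly random, then
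$\bE\big[|Y_f|\,w(Y_f)\big]\leq(1+\eta^{-2})\,w(Y)$.
\end{lemma}

\begin{proof}
Outcomes with $Y_f=\emptyset$ contribute nothing, and in particular we may assume
that $Y\neq\emptyset$. If $1\leq|Y_f|\leq e^{-\lambda}|Y|$, then $u=\log|Y_f|$
satisfies $0\leq u\leq\log|Y|-\lambda$, so
\[|Y_f|\,w(Y_f)=\exp\Big(u+\frac{u^2}{2\lambda}\Big)\leq
\exp\Big(\frac{(u+\lambda)^2}{2\lambda}\Big)\leq w(Y).\]
These outcomes contribute at most $w(Y)$ to the expectation. The outcomes with
$|Y_f|>e^{-\lambda}|Y|$ have total probability at most $1/(\eta^2|Y|)$ by
Lemma~\ref{lemma:chebyshev}. As $|Y_f|\,w(Y_f)\leq|Y|\,w(Y)$ always holds, they
contribute at most $\eta^{-2}w(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cliques}]
If the vertices $i_1<\dots<i_r$ form a red clique, then the matrix
$\big(f_{i_a}(x_{i_b})\big)_{a,b\leq r}$ is triangular with nonzero diagonal.
Hence $f_{i_1},\dots,f_{i_r}$ are linearly independent, and
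$r\leq\dim\cF=d+1$.

To bound $P_{{\rm blue},k}$, choose $f_1,\dots,f_k\in\cF$ and
$x_1,\dots,x_k\in\bF_q^d$ independently and uniformly, with no constraint. The
distribution in Definition~\ref{def:coloring} arises by conditioning on the event
that $f_i(x_i)\neq0$ for all $i$, which has probability $(1-1/q)^k\geq2^{-k}$.
Let $Y_0=\bF_q^d$ and $Y_j=(Y_{j-1})_{f_j}$, so that $Y_j$ consists of the points
at which none of $f_1,\dots,f_j$ vanishes. Given the functions, the events
$x_j\in Y_j$ are independent and have probabilities $|Y_j|/N$. Therefore
\[P_{{\rm blue},k}\leq2^k\,\Pb\big[f_i(x_j)\neq0\text{ for all }i\leq j\big]
=\Big(\frac2N\Big)^k\,\bE\big[|Y_1|\cdots|Y_k|\big].\]
Put $W_j=|Y_1|\cdots|Y_j|\,w(Y_j)$, with $W_0=w(Y_0)$. Applying
Lemma~\ref{lemma:step} to $Y_{j-1}$, conditionally on $f_1,\dots,f_{j-1}$, gives
$\bE[W_j]\leq(1+\eta^{-2})\,\bE[W_{j-1}]$. Since $w(Y_k)\geq1$, we conclude that
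\[\bE\big[|Y_1|\cdots|Y_k|\big]\leq\bE[W_k]\leq
(1+\eta^{-2})^k\exp\Big(\frac{(\log N)^2}{2\lambda}\Big).\]
This proves \eqref{eq:blue} with $K=2(1+\eta^{-2})$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Hunter, Milojevi\'c and Sudakov \cite{HMS25} obtain Theorem~\ref{thm:main} with
$\eps=\Omega((C-1)^2)$ as $C\to1$, and with $\eps=(e^{1/24}-1)p_C^{-1/2}$ for
large $C$. Theorem~\ref{thm:field} gives more in both limits, in agreement with
the results of Brada\v{c} \cite{Bra26}.

For $C$ near $1$, take $q=2$. The convexity of $g_2$ and the bound
$g_2(1/3)<24/25$ give $1-g_2(p)\geq\frac6{25}(\frac12-p)$ on
$[\frac13,\frac12]$. Also $C-1=O(\frac12-p_C)$, because $\log p/\log(1-p)$ is
smooth at $p=1/2$. So \eqref{eq:gain} allows $\eps=\Omega(C-1)$.

For large $C$, let $q$ be the largest power of $2$ not exceeding $C/(\log C)^2$.
Since $\log\frac q{q-1}\geq\frac1q$, we have $C_q\log q\leq q(\log q)^2\leq C$,
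and hence
\[\beta_q(C)\geq e^{-1/2}q\geq\frac{C}{4(\log C)^2}.\]
Moreover $p_C>1/C$ for large $C$, because the decreasing function $(1-t)^C-t$ is
positive at $t=1/C$ and vanishes at $t=p_C$. Thus
$\beta_q(C)\geq p_C^{-1+o(1)}$ as $C\to\infty$, which eventually exceeds
$e^{1/24}p_C^{-1/2}$.

It is suggested in \cite{HMS25} that the Gaussian construction might give
$R(\ell,C\ell)\geq p_C^{-(1+c)\ell/2}$, with a single $c>0$ for all $C$ bounded
away from $1$. The hyperplane coloring does give this bound. Indeed, for each $q$
the ratio $\log\beta_q(C)/\log p_C^{-1/2}$ is continuous in $C$. For every $C>1$
some $q$ makes it larger than $1$, by Lemma~\ref{lemma:field}, and for every
large $C$ some $q$ makes it larger than $3/2$. By compactness, its supremum over
$q$ is bounded away from $1$ on $[C_0,\infty)$, for any $C_0>1$.

Finally, the method gives no exponential improvement on the diagonal, since
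$\beta_2(1)=\sqrt2$ and $\beta_q(1)<1$ for $q\geq3$.

\end{document}
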